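# Simultaneous Feedback Vertex Set, one cycle at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Lokshtanov, Mouawad and Saurabh proved that Simultaneous Feedback Vertex Set with $\alpha$ colours can be solved deterministically in time $O^*(23^{\alpha k})$. We give a short, self-contained proof with a smaller constant. The algorithm collects cycles in arbitrary order. When a vertex reaches degree at least three in their union, it guesses whether that vertex is in the solution. The analysis is one degree count, used twice. The same proof also gives their separate $O^*(81^k)$ bound for two colours.

## 1. Introduction

Graphs are finite and undirected, and may have loops and parallel edges. A loop contributes 2 to the degree. A loop is a cycle, and so is a pair of parallel edges.

An instance of **Simultaneous Feedback Vertex Set** consists of graphs $G_1,\dots,G_\alpha$ on a common vertex set $V$ (the colour classes of an edge-coloured graph) and an integer $k\le |V|$. A *solution* is a set of at most $k$ vertices that meets every cycle of every $G_i$. The notation $O^*$ hides a factor polynomial in the input size.

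### Previous results

Cai and Ye [3] asked for the parameterized complexity of the case $\alpha=2$. Two approaches are known.

**Direct branching.** The main theorem of Agrawal, Lokshtanov, Mouawad and Saurabh [1] is a deterministic $O^*(23^{\alpha k})$ algorithm. Its proof uses iterative compression, five reduction rules, three- and four-way branching on "cordate" vertices of rooted forests, a three-term measure, and a Hitting Set algorithm. A matching argument and a second measure give $O^*(81^k)$ for $\alpha=2$. These are the best deterministic bounds I have found stated in the literature. The same paper also proves a kernel bound and hardness results, which are not treated here.

**Enumeration.** Guo et al. [6] showed how to list compact representations of all minimal feedback vertex sets of size at most $k$ in time $O^*(2^{O(k)})$. Ye [9] applied this to each colour, obtaining time $O^*(2^{O(k)})$ for two colours and $O^*(2^{O(\alpha k\log k)})$ in general.

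Saito and Tamura [7] recently computed a relaxed form of these lists in time $O^*(17^k)$, improved to $O^*(13^k)$ by measure and conquer. They use the lists to reduce the simultaneous problem to Hitting Set. Taking one list entry per colour and running the standard $O^*(2^{\alpha k})$ Hitting Set algorithm gives $O^*(26^{\alpha k})$.

These deductions are short because the work lies in the enumeration theorem. Its proof starts from a feedback vertex set found by another parameterized algorithm. It then contracts paths while tracking all minimal solutions, and searches or branches in the reduced graph.

### What is new

**Theorem.** For every $\alpha\ge1$, Simultaneous Feedback Vertex Set can be solved deterministically in time $O^*(c_\alpha^{\alpha k})$, where
$$c_\alpha=8\,(1+8^{-\alpha})^6 .$$
The hidden polynomial does not depend on $\alpha$.

The sequence $c_\alpha$ decreases, with $c_1<16.22$ and $c_2<8.78$. The time is therefore $O^*(17^{\alpha k})$ for all $\alpha$, $O^*(9^{\alpha k})$ for $\alpha\ge2$, and $O^*(78^k)$ for $\alpha=2$. Both running-time theorems of [1] follow.

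The main contribution is the proof. It needs no iterative compression or initial solution, no reduction rules, no branching measure, and no cited result.

The new step is the following. Grow a union of cycles, adding one cycle at a time. When a vertex first has degree at least 3, guess whether it is in the solution. If it is, avoid it in all later cycles. With correct guesses, *no solution vertex ever has degree more than 4*. A degree count then shows that at most $6k$ guesses per colour are made, whichever cycles are chosen.

The other ingredients are known:

- The degree count is standard in work on feedback vertex sets; see, for example, [5].
- Maximal subgraphs with all degrees 2 or 3 were used by Simonovits [8] and by Bar-Yehuda, Geiger, Naor and Roth [2]. Our subgraph is similar, but only the solution vertices have bounded degree.
- Cao [4] also bounds the number of guesses only along a successful run. His argument requires branching on a vertex of largest degree and an amortized analysis.
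- Treating paths of degree-2 vertices as units is common to [1, 6, 7, 9]. Our last step is a form of the usual dynamic program for Set Cover.

## 2. The degree count

Let $K$ be a graph, possibly empty, in which all degrees are at least 2. A *branch vertex* is a vertex of degree at least 3. A *thread* is a connected component of the graph obtained by deleting all branch vertices.

A thread is either a cycle forming a whole component of $K$, or a path (possibly one vertex) joined to the branch vertices by exactly two edges. A cycle through a vertex of degree 2 uses all edges at that vertex. Hence:

> $(*)$ A cycle of $K$ that meets a thread contains the whole thread.

Vertices outside $K$ are regarded as having degree 0 in $K$.

**Lemma.** Let all degrees of $K$ be at least 2, and let $\Delta\ge2$. Suppose that $S$ meets every cycle of $K$ and that each vertex of $S$ has degree at most $\Delta$ in $K$. Then $K$ has at most $2(\Delta-1)|S|$ branch vertices and at most $3(\Delta-1)|S|$ threads.

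*Proof.* By summing over components, we may assume that $K$ is nonempty and connected and that $S\subseteq V(K)$. Let $K$ have $n$ vertices and $m$ edges, let $B$ be its set of branch vertices, and put $r=(\Delta-1)|S|$. Since $K$ has a cycle, $r\ge1$.

Delete at most $\Delta-1$ edges at each vertex of $S$, so that its degree becomes at most 1. No cycle survives, so $m-r<n$. Therefore
$$|B|\le\sum_{v\in B}(\deg v-2)=2(m-n)<2r .$$
If $B$ is empty, there is just one thread. Otherwise each thread sends two edges to $B$, so the number of threads is at most
$$\frac12\sum_{v\in B}\deg v\le\frac32\sum_{v\in B}(\deg v-2)<3r. \qquad\blacksquare$$

## 3. Proof of the theorem

### The algorithm

For each $j=0,\dots,k$ and each binary string $b$ of length $6\alpha k$ with exactly $j$ ones, put $\ell=k-j$ and perform the two steps below. Every unspecified choice is made by a fixed deterministic rule.

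**Step 1: collect cycles.**

```
X := ∅
for i = 1, ..., α:
    K_i := the empty graph
    while G_i − X has a cycle C that is not contained in K_i:
        K_i := K_i ∪ C
        for each v that has just become a branch vertex of K_i:
            read the next bit of b     (abandon b if none is left)
            if the bit is 1, add v to X
```

**Step 2: complete $X$.** Let $L_i$ be the union of all cycles of $G_i-X$. Abandon $b$ if some $L_i$ has more than $3\ell$ threads.

Let $A$ be the set of vertices of $V$ that have degree at most 2 in every $L_i$. The *trace* of a set $Y\subseteq A$ is
$$T(Y)=\{(i,P): P\text{ is a thread of }L_i\text{ that meets }Y\}.$$
Start with the list $\{\emptyset\}$ and repeat the following round $\ell$ times: add $Y\cup\{v\}$ for every $v\in A$ and every $Y$ listed at the start of the round, then keep just one set of each trace.

If $X\cup Y$ is a solution for some $Y$ in the final list, output it and stop.

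If no string $b$ yields a solution, answer "no".

### Correctness

The algorithm outputs only solutions. Suppose that a solution $S$ exists. We show that some string $b$ succeeds.

*Few bits are needed.* Run Step 1 with an unlimited supply of truthful bits: the bit read for $v$ is 1 exactly when $v\in S$. Then $X\subseteq S$.

Adding a cycle raises each degree by at most 2. So if a vertex of $S$ becomes a branch vertex of $K_i$, its degree at that moment is at most 4. It is immediately put into $X$, and no later cycle passes through it. Thus, at the end of Step 1,
$$\deg_{K_i}(v)\le4\ \text{ for } v\in S,\qquad\quad \deg_{K_i}(v)\le2\ \text{ for } v\in S\setminus X. \tag{1}$$

Each $K_i$ is a union of cycles of $G_i$. The Lemma with $\Delta=4$ shows that it has at most $6k$ branch vertices. One bit is read for each of them, so at most $6\alpha k$ bits are read in total.

Pad these bits with zeros to a string $b$ of length $6\alpha k$. Each 1 adds a new vertex to $X$, so $b$ has $j=|X|\le k$ ones. The algorithm therefore reproduces this run when it tries $b$.

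*Few threads remain.* Put $R=S\setminus X$. Then $|R|\le\ell$, and $R$ meets every cycle of every $G_i-X$.

When the loop for colour $i$ ended, $K_i$ contained every cycle of $G_i-X$. Afterwards $X$ only grew, so $L_i\subseteq K_i$. By (1), $R\subseteq A$. The Lemma with $\Delta=2$, applied to $L_i$ and $R$, shows that $L_i$ has at most $3\ell$ threads. Hence $b$ is not abandoned.

*A solution is found.* We have $T(Y\cup\{v\})=T(Y)\cup T(\{v\})$. By induction, after $t$ rounds the list consists of sets of size at most $t$, and their traces include the trace of every subset of $A$ of size at most $t$. So the final list contains a set $Y$ with $|Y|\le\ell$ and $T(Y)=T(R)$.

Let $C$ be a cycle of $G_i-X$. It lies in $L_i$ and contains a vertex of $R$. This vertex belongs to a thread $P$ of $L_i$, and $C$ contains $P$ by $(*)$. Since $T(Y)=T(R)$, the set $Y$ meets $P$, and hence meets $C$. As $|X\cup Y|\le j+\ell=k$, the set $X\cup Y$ is a solution.

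### Running time

Step 1 takes polynomial time. Each iteration adds an edge to $K_i$, and $C$ is found by testing whether some edge outside $K_i$ lies on a cycle of $G_i-X$. Applying this test to every edge computes $L_i$.

If $b$ is not abandoned, there are at most $3\alpha\ell$ threads in total, and so at most $8^{\alpha\ell}$ traces. Removing duplicates by sorting, Step 2 takes time $O^*(8^{\alpha(k-j)})$. Up to a polynomial factor, the total time is therefore
$$\sum_{j=0}^{k}\binom{6\alpha k}{j}\,8^{\alpha(k-j)}\ \le\ 8^{\alpha k}\,(1+8^{-\alpha})^{6\alpha k}\ =\ c_\alpha^{\alpha k},$$
by the binomial theorem. This proves the theorem. $\blacksquare$

**Remark.** The same algorithm satisfies a slightly better bound. A listed set meets at most $\ell$ threads of each colour, and
$$\sum_{t\le\ell}\binom{3\ell}{t}\le\sum_{t=0}^{3\ell}\binom{3\ell}{t}2^{\ell-t}=(27/4)^\ell .$$
So both occurrences of 8 in $c_\alpha$ can be replaced by $27/4$. For two colours this gives $O^*(60^k)$.
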